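\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathbf F_2}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TAQ}{\mathit{TAQ}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{HKR for Smooth $S$-algebras: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
We show that the HKR theorem of McCarthy and Minasian is false in the
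generality in which it was stated. We prove a corrected form of it, and
\'etale descent for $\THH$, from a single connectivity estimate.

\vspace{10pt}

\noindent
MSC: 55P43, 55P42
\end{abstract}

\section{Introduction}

For a smooth algebra $A$ over a commutative ring $k$, the theorem of
Hochschild, Kostant and Rosenberg \cite{HKR} identifies $HH_\ast(A)$ with the
exterior algebra on $\Omega^1_{A|k}$. McCarthy and Minasian \cite{MM}
formulated a counterpart for commutative $S$-algebras. There the module of
differentials becomes $\TAQ$, and the exterior algebra becomes the free
commutative algebra $\PP$ on a suspension. A map $R\to A$ is called smooth if
$A$ has an \'etale covering $\{A\to A_\alpha\}$ whose members admit \'etale
charts $\PP_RX_\alpha\to A_\alpha$. The main theorem of \cite{MM} (Theorem 1.1
for $R=S$, Theorem 6.1 in general) asserts that every smooth map of connective
algebras has the following property.

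\begin{quote}
(HKR)\quad The derivative map $\THH(A|R)\to\Sigma\TAQ(A|R)$ admits an
$A$-linear section whose multiplicative extension
$\PP_A\Sigma\TAQ(A|R)\to\THH(A|R)$ is an equivalence.
\end{quote}

Our aim is a short proof of this property. We do not prove it at the full
strength claimed in \cite{MM}, because at that strength it is false. The first
theorem below gives what we prove in its place, and the second shows why an
extra hypothesis is needed.

\begin{theorem}\label{th:main}
Let $R\to A$ be a map of connective commutative $S$-algebras.

1. (HKR) holds if and only if the derivative map has a section, if and only if
$\THH(A|R)$ is equivalent as an $A$-algebra to $\PP_AM$ for some module $M$.

2. If $R\to A$ is smooth, then (HKR) holds after extension of scalars to each
member $A_\alpha$ of the covering.

3. If $R\to A$ is smooth, then (HKR) holds over $A$ itself in each of the
following cases:
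\begin{itemize}
\item[(a)] the charts are compatible (Definition \ref{def:compatible}); this
includes every $A$ that is \'etale over some $\PP_RX$, with $X$ arbitrary;
\item[(b)] the covering is flat, and $\TAQ(A|R)$ is a retract of a wedge of
finite $A$-modules;
\item[(c)] the covering is flat and has finitely many members, and each
$X_\alpha$ is a finite $R$-module.
\end{itemize}
\end{theorem}

Case (c) contains the direct analogue of classical smoothness, in which $A$ is
covered by finitely many localizations $A[f^{-1}]$ and each chart has finitely
many variables.

\begin{theorem}\label{th:counter}
There is a connective commutative $S$-algebra $A$, smooth and thh-smooth over
$S$ in the sense of \cite{MM}, such that the derivative map has no section and
$\THH(A|S)$ is not a free commutative $A$-algebra. Moreover, Theorem
\ref{th:main}.3(c) becomes false if any one of its three conditions is omitted.
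\end{theorem}

The paper is arranged as follows. In Section 2 we view $\THH$ as a suspension
in augmented algebras and prove the one estimate that we need: indecomposables
detect equivalences between connected algebras. Section 3 recalls \'etale and
smooth maps. In Section 4 we obtain both \'etale descent and the local sections
by suspending a single map of algebras. Section 5 proves Theorem \ref{th:main}.
The argument needs no tower of powers of the augmentation ideal, no
identification of its layers and no completions, and it uses no result of
\cite{MM}. Section 6 proves Theorem \ref{th:counter}.

Antieau and Vezzosi \cite{AV} pointed out the gap in \cite{MM}: local
equivalences are constructed, but no global map that induces them. Rau-Murthy
\cite{RM} proved a version of the theorem, also for higher $\THH$, with a
revised notion of covering, and attributes the corrected hypotheses to the later
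paper \cite{MM2}. These are the closest earlier works. The idea of repairing
the theorem by asking more of the covering, which underlies case (a), is theirs.
Our examples concern the definitions of \cite{MM}, and we know of no earlier
counterexample to that statement. The failure of HKR for some projective
varieties in characteristic $p$ \cite{ABM} is a related phenomenon.

The tools in the positive part are known. The Whitehead theorem in Lemma
\ref{lem:whitehead} goes back to Basterra \cite{Bas}, whose bar resolution we
use to prove it; see also \cite[Corollary 1.11]{HH} and \cite[Section
7.4.3]{HA}. Using a section of the map to indecomposables to recognize a free
algebra is the method of Kuhn \cite[Section 2.1]{Kuhn} and of \cite[Section
6]{MM2}. \'Etale descent is due to Weibel and Geller \cite{WG} for rings, and
appears for ring spectra in \cite{MM,Mathew,RM}.

\section{Preliminaries: THH and TAQ via augmented algebras}

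All algebras are commutative. We work with the modules and algebras of
\cite{EKMM}. Every construction is derived and every diagram is homotopy
coherent, so that in effect we work in the underlying $\infty$-categories
\cite{HA}. A module is \emph{$n$-connective} if $\pi_i=0$ for $i<n$, and
\emph{finite} if it is a retract of a finite cell module. For an $A$-module $M$
put
$$D_jM=(M^{\wedge_Aj})_{h\Sigma_j},\qquad \PP_AM=\bigvee_{j\ge0}D_jM,\qquad
\PP^{\ge r}M=\bigvee_{j\ge r}D_jM.$$

Let $\M_A$ be the category of $A$-modules and $\C_{A/A}$ the pointed category of
augmented $A$-algebras. An object $B$ of $\C_{A/A}$ splits as $A\vee IB$, where
$IB$ is the augmentation ideal, and there is a natural map
$$q:IB\to QB$$
to the module of derived indecomposables. We call $B$ \emph{connected} if $IB$
is $1$-connective. We call a map $f$ a \emph{$Q$-equivalence} if $Qf$ is an
equivalence. The cofiber of $B\to C$ in $\C_{A/A}$ is $C\wedge_BA$. In
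particular the suspension of $B$ is
$$EB=A\wedge_BA.$$
We use three standard formal properties (see \cite{Bas}, or Sections 3.2, 4.7
and 7.3 of \cite{HA}).

\begin{itemize}
\item[(P1)] The functor $\PP_A:\M_A\to\C_{A/A}$ is left adjoint to $I$, and $Q$
is left adjoint to the square-zero extension $M\mapsto A\vee M$. So both
preserve colimits, and $E\PP_AM\simeq\PP_A\Sigma M$ and $QEB\simeq\Sigma QB$.
For $B=\PP_AM$ the map $q$ is the projection $\PP^{\ge1}M\to M$.

\item[(P2)] Extension of scalars along $A\to A'$ commutes with $\PP$, $I$, $Q$,
$q$ and colimits.

\item[(P3)] Every $B$ is naturally the realization of its bar resolution, a
simplicial object of $\C_{A/A}$ with $k$-simplices $\PP_A((\PP^{\ge1})^kIB)$.
The functor $I$ commutes with realizations.
\end{itemize}

\begin{definition}
For a map $R\to A$, regard $A\wedge_RA$ as an $A$-algebra through the left
factor, augmented by the multiplication. Put
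$$\TAQ(A|R)=Q(A\wedge_RA),\qquad
\THH(A|R)=A\wedge_{A\wedge_RA}A=E(A\wedge_RA).$$
The \emph{derivative map} is the projection onto $I\THH(A|R)$ followed by
$$q:I\THH(A|R)\to Q\THH(A|R)\simeq\Sigma\TAQ(A|R).$$
\end{definition}

These are the usual objects, and the derivative map has a section exactly when
$q$ does.

\begin{lemma}\label{lem:whitehead}
Let $A$ be connective, and let $B$ and $C$ be augmented $A$-algebras.

1. If $B$ is connective, then $EB$ is connected.

2. If $B$ is connected, then $QB$ is $1$-connective.

3. (Whitehead theorem) If $B$ and $C$ are connected, then every $Q$-equivalence
$f:B\to C$ is an equivalence.
\end{lemma}

\begin{proof}
Applying $A\wedge_B-$ to the cofiber sequence $B\to A\to\Sigma IB$ gives
$IEB\simeq A\wedge_B\Sigma IB$. This proves part 1.

Let $FB$ be the fiber of $q:IB\to QB$. By (P1) and (P3), there are natural
equivalences
\begin{equation}\label{eq:bar}
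QB\simeq\big|(\PP^{\ge1})^\bullet IB\big|,\qquad
FB\simeq\big|\PP^{\ge2}(\PP^{\ge1})^\bullet IB\big|.
\end{equation}
Wedges, homotopy orbits and realizations preserve cofibers and
$n$-connectivity. So the first formula gives part 2.

For part 3, let $g:M\to M'$ be a map of $1$-connective modules whose cofiber $K$
is $n$-connective. Then $g^{\wedge j}$ is a composite of $j$ maps, each having
as cofiber a smash product of $K$ with $j-1$ factors equal to $M$ or $M'$. So
the cofiber of $D_jg$ is $(n+j-1)$-connective. It follows that $\PP^{\ge1}g$ is
again a map of $1$-connective modules with $n$-connective cofiber, and that
$\PP^{\ge2}g$ has $(n+1)$-connective cofiber.

By (\ref{eq:bar}), if the cofiber of $If$ is $n$-connective, then the cofiber of
$Ff$ is $(n+1)$-connective. But these two cofibers are equivalent, since $Qf$ is
an equivalence. Induction from $n=1$ shows that they are contractible.
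\end{proof}

\begin{lemma}\label{lem:translate}
Let $B$ be the $A$-algebra $\PP_AM$ with an arbitrary augmentation $\epsilon$.
Then the composite $M\to B\simeq A\vee IB\to IB$ extends to an equivalence
$\PP_AM\to B$ in $\C_{A/A}$, where the source has the standard augmentation.
\end{lemma}

\begin{proof}
Let $\iota:M\to B$ be the inclusion of the generators and $\eta:A\to B$ the
unit. The extension is the algebra endomorphism of $\PP_AM$ determined by
$\iota-\eta\epsilon\iota$. The endomorphism determined by
$\iota+\eta\epsilon\iota$ is inverse to it.
\end{proof}

\begin{proposition}\label{prop:free}
Let $A$ be connective and let $B$ be a connected augmented $A$-algebra. Every
section $s$ of $q:IB\to QB$ extends to an equivalence $\PP_AQB\to B$.
Conversely, if $B$ is free as an $A$-algebra, then $q$ has a section.
\end{proposition}

\begin{proof}
The extension of $s$ induces $qs=\mathrm{id}$ on indecomposables, so parts 2 and
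3 of Lemma \ref{lem:whitehead} show that it is an equivalence. The converse
follows from Lemma \ref{lem:translate} and (P1).
\end{proof}

\section{\'Etale and smooth $S$-algebras}

The first two definitions are those of \cite[Definitions 3.2, 3.3 and 4.1]{MM}.

\begin{definition}
A map $A\to B$ is \emph{\'etale} if $\TAQ(B|A)\simeq\ast$. A family of \'etale
maps $\{A\to A_\alpha\}$ is a \emph{covering} if the functors
$A_\alpha\wedge_A-$ jointly detect equivalences of $A$-modules or, equivalently,
jointly detect contractible modules.
\end{definition}

\begin{definition}
A map $R\to A$ is \emph{smooth} if there are a covering $\{A\to A_\alpha\}$,
$R$-modules $X_\alpha$, and \'etale maps of $R$-algebras
$\PP_RX_\alpha\to A_\alpha$. We call these maps \emph{charts}.
\end{definition}

As in \cite[Theorem 6.1]{MM}, we take $R$, $A$ and the $A_\alpha$ to be
connective. There is a variant, \emph{thh-\'etale}, which asks that
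$B\to\THH(B|A)$ be an equivalence, and a corresponding notion of
\emph{thh-smooth}. Since $Q\THH(B|A)\simeq\Sigma\TAQ(B|A)$, thh-\'etale maps are
\'etale. For connective $A$ and $B$ the converse holds by Lemma
\ref{lem:whitehead}. Hence Theorem \ref{th:main} applies to thh-smooth maps, and
our examples, in which all algebras are connective, are thh-smooth.

By (P2), \'etale maps are stable under base change, and hence so are coverings.
If the multiplication $B\wedge_AB\to B$ is an equivalence, as it is for a
localization, then $A\to B$ is \'etale. For any maps $R\to A\to B$,
\begin{equation}\label{eq:cofiber}
B\wedge_RA\longrightarrow B\wedge_RB\longrightarrow B\wedge_AB
\end{equation}
is a cofiber sequence in $\C_{B/B}$, because its first map is a base change of
$A\to B$. Applying $Q$ gives the cofiber sequence
\begin{equation}\label{eq:trans}
B\wedge_A\TAQ(A|R)\longrightarrow\TAQ(B|R)\longrightarrow\TAQ(B|A).
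\end{equation}
Thus \emph{if $A\to B$ is \'etale, the first map of (\ref{eq:cofiber}) is a
$Q$-equivalence.}

We now define the extra conditions in Theorem \ref{th:main}.

\begin{definition}\label{def:compatible}
The charts are \emph{compatible} if the $A$-algebras $A_\alpha$ and the
$R$-modules $X_\alpha$ form diagrams on a small category $\I$, the maps
$X_\alpha\to A_\alpha$ form a map of diagrams, and
$M\to\holim_{\alpha\in\I}A_\alpha\wedge_AM$ is an equivalence for every
$A$-module $M$.
\end{definition}

A single chart $\PP_RX\to A$ is compatible, with $\I$ a point.

\begin{definition}
A covering is \emph{flat} if each $\pi_0A_\alpha$ is flat over $\pi_0A$ and
$\pi_0A_\alpha\otimes_{\pi_0A}\pi_\ast A\to\pi_\ast A_\alpha$ is an isomorphism.
\end{definition}

For a flat covering, the K\"unneth spectral sequence \cite[IV.4.1]{EKMM} gives
$\pi_\ast(A_\alpha\wedge_AM)\cong\pi_0A_\alpha\otimes_{\pi_0A}\pi_\ast M$.
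Taking $M=HG$ shows that the family is faithful: a $\pi_0A$-module $G$ vanishes
if all $\pi_0A_\alpha\otimes_{\pi_0A}G$ vanish.

\begin{lemma}\label{lem:detect}
Let $\{A\to A_\alpha\}$ be a flat covering, and let $K$ be a retract of a wedge
of finite $A$-modules. A map $g:K\to M$ is null if every $A_\alpha\wedge_Ag$ is
null.
\end{lemma}

\begin{proof}
We may assume that $K$ is finite, with dual $K^\vee$. Then $g$ is an element of
$\pi_0(K^\vee\wedge_AM)$ whose image in each
$\pi_0A_\alpha\otimes_{\pi_0A}\pi_0(K^\vee\wedge_AM)$ is zero. Let $G$ be the
submodule generated by $g$. Flatness gives $\pi_0A_\alpha\otimes_{\pi_0A}G=0$
for all $\alpha$, so $G=0$.
\end{proof}

\section{\'Etale Descent}

Both lemmas of this section come from suspending the first map of
(\ref{eq:cofiber}).

\begin{lemma}\label{lem:descent}
Let $R\to A\to B$ be maps of connective algebras with $A\to B$ \'etale. Then the
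natural map $B\wedge_A\THH(A|R)\to\THH(B|R)$ is an equivalence of augmented
$B$-algebras.
\end{lemma}

\begin{proof}
It is the suspension of the $Q$-equivalence $B\wedge_RA\to B\wedge_RB$. So it is
a $Q$-equivalence between connected algebras, and Lemma \ref{lem:whitehead}
applies.
\end{proof}

\begin{lemma}\label{lem:chart}
A chart $\PP_RX\to B$ determines a map of $B$-modules
$$t:\Sigma B\wedge_RX\to I\THH(B|R)$$
such that $qt$ is an equivalence. It is natural in $X$, $B$ and the map
$X\to B$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:translate} and (\ref{eq:cofiber}) give a natural $Q$-equivalence
$$\PP_B(B\wedge_RX)\simeq B\wedge_R\PP_RX\longrightarrow B\wedge_RB.$$
Its suspension is a $Q$-equivalence $\PP_B(\Sigma B\wedge_RX)\to\THH(B|R)$. Let
$t$ be the restriction to the generators.
\end{proof}

\section{HKR Theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $T=\THH(A|R)$. It is connected by Lemma \ref{lem:whitehead}, so part 1 is
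Proposition \ref{prop:free} for $T$.

Suppose that $R\to A$ is smooth. Lemma \ref{lem:descent} and (P2) identify
$A_\alpha\wedge_Aq$ with the map $q$ of $\THH(A_\alpha|R)$. So Lemma
\ref{lem:chart} gives maps
\begin{equation}\label{eq:local}
\Sigma A_\alpha\wedge_RX_\alpha\xrightarrow{\ t_\alpha\ }A_\alpha\wedge_AIT
\xrightarrow{A_\alpha\wedge q}A_\alpha\wedge_AQT
\end{equation}
whose composite is an equivalence. Thus $A_\alpha\wedge_Aq$ has a section, and
Proposition \ref{prop:free} for $A_\alpha\wedge_AT$ gives part 2.

For part 3 it suffices, by part 1, to find a section of $q:IT\to QT$.

(a) The maps (\ref{eq:local}) are natural in $\alpha\in\I$. Their homotopy limit
is a sequence of $A$-modules $Y\to IT\xrightarrow{q}QT$ whose composite is an
equivalence. Hence $q$ has a section.

(b) Let $o$ be the map from $QT\simeq\Sigma\TAQ(A|R)$ to the cofiber of $q$.
Each $A_\alpha\wedge_Ao$ is null, because $A_\alpha\wedge_Aq$ has a section. By
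Lemma \ref{lem:detect}, $o$ is null. Hence $q$ has a section.

(c) The finite product $A'=\prod_\alpha A_\alpha$ is faithfully flat over $A$,
and $A'\wedge_AQT$ is a finite $A'$-module by (\ref{eq:local}). A module over a
connective algebra is finite if it becomes finite after a faithfully flat
extension \cite[Section 2.8.4]{SAG}. So $QT$ is finite, and (b) applies.
\end{proof}

\section{Smooth $S$-algebras without a section}

The section of Lemma \ref{lem:chart} depends on the chart. To obstruct a global
section, we glue charts by a power operation that vanishes on indecomposables
but survives suspension.

Let $R$ be connective, with a covering $\{R\to R_\alpha\}$ by connective
algebras. Suppose we are given a connective $R$-module $N$ and a map
$\delta:N\to\Sigma R$ such that
\begin{itemize}
\item[(i)] $R_\alpha\wedge_R\delta$ is null for every $\alpha$;
\item[(ii)] the composite $\bar\delta:N\to\Sigma R\to\Sigma H(\pi_0R/2)$ is not
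null as a map of $R$-modules.
\end{itemize}
We have $D_2R=R\wedge\RP^\infty_+$. Let $\kappa:\Sigma R\to D_2R$ be induced by
$S^1=\RP^1\subset\RP^\infty$ and the stable splitting
$\RP^\infty_+\simeq S^0\vee\RP^\infty$. The map
$$\theta=\kappa\delta:N\to D_2R\subset\PP^{\ge1}R$$
extends to a map $\PP_RN\to\PP_RR$ in $\C_{R/R}$. Let $A$ be the cofiber of this
extension in $\C_{R/R}$. It is connective.

\begin{proposition}\label{prop:counter}
The map $R\to A$ is smooth, with covering $A_\alpha=R_\alpha\wedge_RA$ and with
$X_\alpha=R\vee\Sigma N$. The derivative map $\THH(A|R)\to\Sigma\TAQ(A|R)$ has
no section.
\end{proposition}

\begin{proof}
The $A_\alpha$ form a covering by base change. By (i), $\theta$ becomes null
over $R_\alpha$. The cofiber of a null map is the coproduct of its target and
the suspension of its source, so
\begin{equation}\label{eq:charts}
A_\alpha\simeq R_\alpha\wedge_R\PP_R(R\vee\Sigma N).
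\end{equation}
This is \'etale over $\PP_R(R\vee\Sigma N)$, again by base change. So $A$ is
smooth.

Suppose that the derivative map has a section. Extending scalars along the
augmentation $A\to R$, we obtain a section $s$ of $q$ for the connected
augmented $R$-algebra $R\wedge_A\THH(A|R)\simeq EA$, where the suspension is now
taken in $\C_{R/R}$. Suspending the definition of $A$ gives a cofiber sequence
$$\PP_R\Sigma N\longrightarrow\PP_R\Sigma R\xrightarrow{\ h\ }EA.$$
Let $\theta':\Sigma N\to\PP^{\ge1}\Sigma R$ be the restriction of the first map
to the generators.

We first show that $\theta'$ is null. Since $\theta$ lands in $D_2R$, the first
map is null on indecomposables. So $QEA\simeq\Sigma R\vee\Sigma^2N$, with $Qh$
the inclusion of the first summand. Using $h$ on the first summand and $s$ on
the second, we get a $Q$-equivalence
$$\PP_R(\Sigma R\vee\Sigma^2N)\to EA.$$
It is an equivalence by Lemma \ref{lem:whitehead}, so $h$ has a left inverse. As
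$h\theta'$ is null, so is $\theta'$.

We now compute $\theta'$. For any augmented algebra $B$, applying $I$ to the
pushout square that defines $EB$ gives a natural map $\sigma:\Sigma IB\to IEB$.
For $B=\PP_RM$ it is the wedge of the maps $\Sigma D_jM\to D_j\Sigma M$ induced
by the diagonals $S^1\to(S^1)^{\wedge j}$. For $j=1$ this is the identity, so
naturality shows that $\theta'$ is the composite
$$\Sigma N\xrightarrow{\Sigma\delta}\Sigma^2R\xrightarrow{\Sigma\kappa}
\Sigma D_2R\xrightarrow{\ \sigma\ }D_2\Sigma R\subset\PP^{\ge1}\Sigma R.$$
The permutation representation of $\Sigma_2$ is the sum of the diagonal line and
the sign representation. Hence $D_2\Sigma R=R\wedge\Sigma(\RP^\infty)^L$, where
$(\RP^\infty)^L$ is the Thom space of the tautological line bundle $L$, and
$\sigma$ is induced by the zero section $\RP^\infty_+\to(\RP^\infty)^L$. The mod
$2$ Thom class pulls back along the zero section to $w_1(L)$, which is nonzero
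on $\RP^1$. So the Thom class gives a map of $R$-modules
$$u:D_2\Sigma R\to\Sigma^2R\wedge H\F\to\Sigma^2H(\pi_0R/2)$$
for which $u\circ\sigma\circ\Sigma\kappa$ is the canonical map from $\Sigma^2R$.
Therefore $\Sigma\bar\delta$ factors through $\theta'$ and is null. This
contradicts (ii).
\end{proof}

It remains to supply $R$ and $\delta$. The first example is the counterexample
over $S$.

\begin{example}[Infinitely many charts]\label{ex:infinite}
Let $R$ be the colimit of the algebras
$S\to S\times S\to S\times S\times S\to\cdots$, where each map repeats the last
coordinate. Then $\pi_iR$ consists of the eventually constant sequences in
$\pi_iS$. For $n\ge1$ let $e_n\in\pi_0R$ be the idempotent supported at the
$n$th place. Put $R_n=R[e_n^{-1}]$, and let $R_\infty$ be the localization of
$R$ at all the $1-e_n$. Each of these algebras is equivalent to $S$, and $R_n$
is the summand $e_nR$ of $R$. On homotopy groups one sees that
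$$J=\bigvee_{n<\infty}R_n\longrightarrow R\longrightarrow R_\infty$$
is a cofiber sequence of $R$-modules. It follows that
$\{R\to R_\alpha\}_{1\le\alpha\le\infty}$ is a covering.

Let $a:J\to R$ be the inclusion on the summands with $n$ odd, and zero on the
others. Take $N=R_\infty$, and let $\delta$ be the connecting map
$R_\infty\to\Sigma J$ followed by $\Sigma a$. Condition (i) holds because
$R_n\wedge_RN\simeq\ast$ for $n<\infty$ and $R_\infty\wedge_RJ\simeq\ast$. If
$\bar\delta$ were null, then $J\xrightarrow{a}R\to H(\pi_0R/2)$ would extend
over $R$. The image of $1$ would be an eventually constant sequence in $\F$
equal to $(1,0,1,0,\dots)$, which is absurd. So (ii) holds.

By (\ref{eq:charts}), the resulting algebra $A$ is covered by the localizations
$$A_n\simeq\PP_S(S^0)\quad(n<\infty),\qquad A_\infty\simeq\PP_S(S^0\vee S^1).$$
Thus $A$ is smooth over $S$ as well, with a flat covering and finite $X_\alpha$.

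By (\ref{eq:trans}), $R_\alpha\wedge_R\TAQ(R|S)\simeq\TAQ(R_\alpha|S)\simeq\ast$
for all $\alpha$, so $\TAQ(R|S)\simeq\ast$. By (\ref{eq:trans}) again,
$A\wedge_SA\to A\wedge_RA$ is a $Q$-equivalence. Its suspension
$\THH(A|S)\to\THH(A|R)$ is then an equivalence of augmented $A$-algebras, by
Lemma \ref{lem:whitehead}. So the derivative map of $A$ over $S$ has no section.
\end{example}

In the other two examples $R=H\Lambda$ for an $\F$-algebra $\Lambda$, so (ii)
says only that $\delta$ is not null.

\begin{example}[Two flat charts, $X_\alpha$ not finite]\label{ex:large}
Let $\Lambda=\F[x]$, and cover $R$ by inverting $x$ and by inverting $x+1$. Let
$\delta$ classify the extension
$$0\to\Lambda\to\Lambda[x^{-1}]\oplus\Lambda[(x+1)^{-1}]\to
\Lambda[x^{-1},(x+1)^{-1}]\to0.$$
It splits after either localization, since the first map then acquires a
retraction. It does not split over $\Lambda$, since no nonzero element of the
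middle term is divisible by every power of $x(x+1)$.
\end{example}

\begin{example}[Two charts that are not flat, $X_\alpha$ finite]\label{ex:nonflat}
Let $\Lambda_1=\F[x^{1/2^\infty}]$ and $\Lambda_2=\F[y^{1/2^\infty}]$. Let
$\Lambda\subset\Lambda_1\times\Lambda_2$ consist of the pairs with equal
constant terms, and write $x=(x,0)$ and $y=(0,y)$. Put $R_i=H\Lambda_i$.

The kernel of $\Lambda\to\Lambda_1$ is the union of the ideals $(y^{1/2^n})$.
All positive powers of $y$ have the same annihilator, so this kernel is the
colimit of
$$\Lambda\xrightarrow{y^{1/2}}\Lambda\xrightarrow{y^{1/4}}\Lambda\to\cdots$$
(a standard device for perfect rings; compare \cite[Section 3]{BS}). Its derived
tensor product with $\Lambda_1$ is therefore zero. Hence
$R_1\wedge_RR_1\simeq R_1$, and $R\to R_1$ is \'etale. By symmetry, so is
$R\to R_2$. The two maps form a covering, because the cofiber of
$R\to R_1\vee R_2$ is the $R_1$-module $H\F$.

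Let $N$ be the cofiber of $x+y:R\to R$. Let $\delta$ be the connecting map
$N\to\Sigma R$ followed by multiplication by $x$. It is null over $R_1$, where
$x=x+y$, and over $R_2$, where $x=0$. If it were null over $R$, then $x=c(x+y)$
for some $c\in\Lambda$. This forces $c=(1,0)$, which is not in $\Lambda$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Example \ref{ex:infinite} gives a connective algebra $A$, smooth over $S$, whose
derivative map has no section. It is thh-smooth by Section 3, and $\THH(A|S)$ is
not free by Theorem \ref{th:main}.1. By Proposition \ref{prop:counter}, (HKR)
also fails for the algebras obtained from Examples \ref{ex:large} and
\ref{ex:nonflat}. Each of the three examples satisfies two of the three
conditions of Theorem \ref{th:main}.3(c). They omit, in turn, the finiteness of
the covering, the finiteness of the $X_\alpha$, and flatness.
\end{proof}

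\end{document}
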